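# Supercongruences of every order for q-Apéry numbers, and a q-analogue of the Almkvist–Zudilin supercongruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Straub determined the multivariate $q$-Apéry numbers $A_q(m\mathbf n)$ modulo the cube of the cyclotomic polynomial $\Phi_m(q)$. We extend his theorem to every power of $\Phi_m(q)$, using a number of auxiliary sums that does not grow with the power. We give a closed formula modulo $\Phi_m(q)^5$. The same method solves a problem left open in his paper: we construct polynomial analogues of the Almkvist–Zudilin numbers that satisfy a supercongruence modulo $\Phi_m(q)^3$ whenever $3\nmid m$.

## 1. Introduction

Write $(y;q)_n=\prod_{i=0}^{n-1}(1-yq^i)$, $(y;q)_{-n}=1/(yq^{-n};q)_n$, $(q)_n=(q;q)_n$ and $[n]_q=(1-q^n)/(1-q)$. For $\mathbf n\in\mathbb Z_{\ge0}^4$ put
$$s=n_1+n_2,\qquad s'=n_3+n_4,\qquad \rho=n_1n_2+n_3n_4 .$$
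Let $\alpha(\mathbf n,k)=k^2+kL(\mathbf n)+M(\mathbf n)$, where $L$ is an integral linear form and $M$ is an integral quadratic form. These are exactly the exponents allowed in [S, Theorem 4.1]. Straub's $q$-Apéry numbers are
$$A_q(\mathbf n)=\sum_kB_q(\mathbf n;k),\qquad B_q(\mathbf n;k)=q^{\alpha(\mathbf n,k)}\frac{(q)_{s-k}(q)_{s'-k}}{(q)_k^2\prod_{i=1}^4(q)_{n_i-k}},$$
where $B_q(\mathbf n;k)=0$ unless $0\le k\le\min n_i$. The choice $\alpha=k^2$, $\mathbf n=(n,n,n,n)$ gives the $q$-Apéry numbers of Krattenthaler–Rivoal–Zudilin and Zheng, up to a power of $q$.

Throughout, $m\geq1$ is fixed and $Q=q^{m^2}$.

### Previous results

The main theorem of Straub [S] is
$$A_q(m\mathbf n)\equiv A_Q(\mathbf n)-\frac{m^2-1}{24}(q^m-1)^2\rho\,A_1(\mathbf n)\pmod{\Phi_m(q)^3}.\tag{1}$$
Gorodetsky [Go] treated the diagonal case modulo $[m]_q^3$ for $\gcd(m,6)=1$. Zudilin [Z1] reached $\Phi_m(q)^4$ for a single $q$-binomial coefficient, which is the degenerate case $n_3=n_4=0$. At $q=1$, Liu [L] computed $A(p^rn)-A(p^{r-1}n)$ modulo $p^{3r+1}$ for the ordinary Apéry numbers. I know of no result beyond the cube for the $q$-Apéry numbers themselves.

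In [S, §5] Straub raises the problem of finding an analogue of (1) for the Almkvist–Zudilin numbers
$$Z(n)=\sum_k(-3)^{n-3k}\frac{(n+k)!}{(n-3k)!\,k!^4},$$
and reports that his attempts failed. The integer congruence $Z(p^rn)\equiv Z(p^{r-1}n)\pmod{p^{3r}}$ is due to Amdeberhan and Tauraso [AT] for $r=1$ and to Alinquant and Osburn [AO] in general. To my knowledge, no polynomial analogue was known.

### New results

In the $\Phi_m$-adic completion of $\mathbb Q[q]$ put
$$t=\log q^m=\sum_{i\ge1}\frac{(-1)^{i-1}}{i}(q^m-1)^i,\qquad \zeta=qe^{-t/m}.$$
Then $t$ is a uniformizer and $\zeta$ is a primitive $m$th root of unity. The completion is $K[[t]]$ with $K=\mathbb Q(\zeta)$, and
$$q=\zeta e^{t/m},\qquad Q=e^{mt}.$$
Congruence modulo $\Phi_m(q)^N$ is the same as congruence modulo $t^N$. Modulo $t^N$, every element of $K[[t]]$ is a polynomial in $q$ with rational coefficients.

Put $\mathbf 1=(1,1,1,1)$ and
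$$A_q^*(\mathbf n)=\sum_k[k]_q\bigl([k]_q+q[n_1]_q[n_2]_q+q[n_3]_q[n_4]_q\bigr)B_q(\mathbf n;k),\qquad S_i=\sum_kk^iB_Q(\mathbf n;k).$$

**Theorem 1 (every order).** Fix $m$, $\alpha$ and $0\le r<m$.

(a) Suppose $L=0$. There are polynomials $u_i,v_i\in K[n_1,\dots,n_4]$ with $\deg u_i\le i$ and $\deg v_i\le i-3$ such that, for all $\mathbf n$ and all $N\geq1$,
$$A_q(m\mathbf n+r\mathbf 1)\equiv A_Q(\mathbf n)\sum_{0\le i<N}u_i(\mathbf n)t^i+A_Q^*(\mathbf n)\sum_{3\le i<N}v_i(\mathbf n)t^i\pmod{\Phi_m(q)^N}.$$

(b) For arbitrary $L$ there are $U_0,U_1,U_2\in K[n_1,\dots,n_4][[t]]$ such that, for all $\mathbf n$ and all $N\geq1$,
$$A_q(m\mathbf n+r\mathbf 1)\equiv U_0A_Q(\mathbf n)+U_1S_1+U_2S_2\pmod{\Phi_m(q)^N}.$$

The proof computes each coefficient from an explicit series by finitely many polynomial divisions. The second sum in (a) starts at $t^3$, which explains why only one Apéry number appears on the right of (1).

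For the closed formula, define
$$\delta=\frac{m^2-1}{24}t^2,\qquad \varepsilon=\frac{m^4-1}{2880}t^4,$$
$$\eta=\frac t2\sum_{j=1}^{m-1}\frac{q^j+1}{q^j-1}-\delta+2\varepsilon,\qquad \omega=\frac{t^4}2\sum_{j=1}^{m-1}\frac{j^2q^j}{(1-q^j)^2}.$$
We will see that $\eta\equiv0\pmod{t^3}$. Also put $e_1=s+s'$, $e_4=n_1n_2n_3n_4$, and
$$\nu=n_1n_2s+n_3n_4s',\qquad \kappa=n_1n_2(2s^2-n_1n_2)+n_3n_4(2s'^2-n_3n_4).$$

**Theorem 2 (fifth power).** For all $m$, $\alpha$ and $\mathbf n$, with $L=L(\mathbf n)$,
$$\begin{aligned}A_q(m\mathbf n)\equiv{}&\Bigl(1-\rho\delta+\nu\eta+\tfrac12\rho^2\delta^2+(\kappa+6e_4)\varepsilon\Bigr)A_Q(\mathbf n)-(2\eta+6e_1\varepsilon)(S_2+\rho S_1)\\&+mtL\bigl((\delta+2\eta)S_2-2\eta S_3\bigr)+L^2\omega S_2\pmod{\Phi_m(q)^5}.\end{aligned}\tag{2}$$
If $m\ge3$ and $L=0$, there is no polynomial $U\in K[t,n_1,\dots,n_4]$ such that $A_q(m\mathbf n)\equiv U A_Q(\mathbf n)\pmod{\Phi_m(q)^4}$ for all $\mathbf n$.

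Reducing (2) modulo $t^3$ gives (1). The last assertion shows that the second term in Theorem 1(a) cannot be dropped.

Finally, define
$$Z_q(n)=\sum_{k=0}^{\lfloor n/3\rfloor}Y_q(n,k),\qquad Y_q(n,k)=(-1)^{n-3k}q^{\binom{n-3k}2}\frac{(q^3;q^3)_{n+k}}{(q;q)_{n-3k}\,(q^3;q^3)_k^4}.$$
The fraction is a $q^3$-multinomial coefficient times $\prod_{i=1}^{n-3k}(1+q^i+q^{2i})$. Hence $Z_q(n)\in\mathbb Z[q]$ and $Z_1(n)=Z(n)$.

**Theorem 3 (Straub's problem).** If $3\nmid m$, then for all $n\geq0$,
$$Z_q(mn)\equiv Z_{q^{m^2}}(n)-\frac{m^2-1}{4}(q^m-1)^2n^2Z(n)\pmod{\Phi_m(q)^3}.$$

This congruence also extends to every order; see (16). The condition $3\nmid m$ cannot be dropped, since $Z_q(3)\equiv24\pmod{\Phi_3(q)}$ while $Z(1)=-3$.

### Method and credit

We split the summation index modulo $m$, as Gessel [Ge] and Straub do, and expand at roots of unity, as in [GZ, Go, Z1]. The correspondence $a\mapsto ma-r$ between parameters is Dwork's. Vanishing sums of residues were used for congruences modulo $p^3$ by Long, Tu, Yui and Zudilin [LTYZ]; see [Z2] for $q$-versions of their truncated sums. Reduction of polynomials modulo telescoping terms is a standard device [HMZ].

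The new ingredient is Proposition 5. It applies a residue identity to all orders at once and combines it with a degree bound that is uniform in the parameters.

## 2. A formal gamma function

Given variables $y_1,\dots,y_l$, let $\mathcal R_w$ be the set of series $\sum_{i\ge0}f_it^i\in K[y_1,\dots,y_l][[t]]$ with $\deg f_i\le i+w$. Here $\deg$ is total degree and $\deg0=-\infty$. We use the following facts.

- $\mathcal R_v\mathcal R_w\subset\mathcal R_{v+w}$.
- $\mathcal R_0=K[[t,ty_1,\dots,ty_l]]$. Its units are the series that are nonzero modulo $t$.
- $\mathcal R_{-w}=t^w\mathcal R_0$ for $w\ge0$.
- Affine substitutions of the variables preserve each $\mathcal R_w$.

For an affine form $y$ write $Q^y=e^{mty}$ and $[y]=(1-Q^y)/(1-Q)\in\mathcal R_1$.

Identify $\zeta$ with $e^{2\pi\mathrm i/m}$ and put $\tau=t/2$. For $0<j<m$ let
$$\theta_j=\frac{j(\pi\mathrm i+\tau)}m,\qquad c_j=\coth\theta_j=\frac{q^j+1}{q^j-1},\qquad z_j=\frac1{\sinh^2\theta_j}=\frac{4q^j}{(1-q^j)^2}.$$
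Sums of these quantities run over $0<j<m$.

**Lemma 4.** (i) For $0\le r<m$ there is $G_r(x)\in\mathcal R_0$ with $G_r\equiv1\pmod t$ and
$$\frac{G_r(x+1)}{G_r(x)}=\phi_r(x):=\frac{(q^{-r}e^{tx};q)_m}{1-Q^x}.$$

(ii) The series $G(x)=G_{m-1}(x+1)/G_{m-1}(1)$ satisfies
$$(q)_{mn}=(Q)_n\,G(n)\qquad(n\ge0).\tag{3}$$
We have $\eta\equiv0\pmod{t^3}$. Modulo $t^5$, for some $\gamma_1\in tK[[t]]$,
$$\log G(x)\equiv\gamma_1x-\frac\delta2x^2+\frac\eta3x^3+\frac\varepsilon2x^4,\tag{4}$$
$$\tau^2\sum z_j\equiv-2\delta-2\eta+6\varepsilon,\qquad \tau^3\sum c_jz_j\equiv-6\varepsilon,\qquad \tau^4\sum(3z_j^2+2z_j)\equiv12\varepsilon.\tag{5}$$

*Proof.* (i) Put $u=tx$. The numerator of $\phi_r$ contains the factor $1-e^u$, so $\phi_r\in K[[t,u]]$. Setting $t=0$ with $u$ fixed gives $\prod_{i=0}^{m-1}(1-\zeta^ie^u)/(1-e^{mu})=1$. Hence $\log\phi_r\in\mathcal R_{-1}$.

Solve $f(x+1)-f(x)=\log\phi_r(x)$, $f(0)=0$, separately for each power of $t$. This raises degrees by one, so $f\in\mathcal R_0$ and $f\equiv0\pmod t$. Take $G_r=\exp f$.

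(ii) We have $G(0)=1$ and $G(x)/G(x-1)=\phi_{m-1}(x)$, which gives (3). Up to a factor independent of $x$,
$$\frac{G(x)}{G(x-1)}=h(x)\prod_{j=1}^{m-1}\sinh(\theta_j-\tau x),\qquad h(x)=\frac{m\sinh\tau x}{\sinh m\tau x}.\tag{6}$$
The product over $j$ is invariant under $x\mapsto1-x$, as one sees by replacing $j$ with $m-j$. Since $h$ is even, $G(x)G(-x)/h(x)$ is $1$-periodic. Its coefficients are polynomials in $x$, so it equals its value $1$ at $x=0$.

Write $\log G=\sum_{i\ge1}\gamma_ix^i$, where $\gamma_i\in t^iK[[t]]$. Since $\log h\equiv-\delta x^2+\varepsilon x^4\pmod{t^5}$, we get $\gamma_2\equiv-\delta/2$ and $\gamma_4\equiv\varepsilon/2$.

Take logarithms in (6). Modulo $t^5$, and up to terms independent of $x$,
$$\begin{aligned}&-\delta x+3\gamma_3(x^2-x)+\varepsilon(2x^3-3x^2+2x)\\&\quad\equiv-\delta x^2+\varepsilon x^4-\sum_j\Bigl(c_j\tau x+\frac{z_j}2\tau^2x^2+\frac{c_jz_j}3\tau^3x^3+\frac{3z_j^2+2z_j}{12}\tau^4x^4\Bigr).\end{aligned}$$
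The coefficient of $x$ gives $3\gamma_3\equiv\eta$. This proves (4) and shows $\eta\equiv0\pmod{t^3}$. The coefficients of $x^2,x^3,x^4$ give (5). ∎

## 3. The key proposition

Let $a_1,\dots,a_4,b_1,\dots,b_4$ be variables subject only to the balancing condition
$$\sum b_i-\sum a_i=2.$$
We eliminate $b_4$, so that $K[a,b]$ is a polynomial ring in seven variables. Fix integers
$$0\le r_1,\dots,r_4<m\qquad\text{with}\qquad\sum r_i=2(m-1).$$
Put $\tilde a_i=ma_i-r_i$ and $\tilde b_i=mb_i-(m-1)$. Then $\sum\tilde b_i-\sum\tilde a_i=2$ as well. We interpret $q^{\tilde a_i}$ as $q^{-r_i}e^{ta_i}$ and $q^{\tilde b_i}$ as $q^{1-m}e^{tb_i}$.

We compare the two hypergeometric terms
$$T(x)=Q^x\prod_i\frac{(Q^{a_i};Q)_x}{(Q^{b_i};Q)_x},\qquad \tilde T(l)=q^l\prod_i\frac{(q^{\tilde a_i};q)_l}{(q^{\tilde b_i};q)_l}\qquad(x,l\in\mathbb Z).$$
For a variable $x$ define
$$g(x)=e^{(1-m)tx}\prod_i\frac{G_{r_i}(a_i+x)\,G_{m-1}(b_i)}{G_{r_i}(a_i)\,G_{m-1}(b_i+x)},\qquad w_j(x)=q^j\prod_i\frac{(q^{\tilde a_i}e^{tx};q)_j}{(q^{\tilde b_i}e^{tx};q)_j},$$
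$$H(x)=g(x)\sum_{j=0}^{m-1}w_j(x).$$
For $j<m$ the denominator of $w_j$ is a unit. Hence $g$, these $w_j$, and $H$ lie in $\mathcal R_0$, in the variables $a,b,x$. Lemma 4(i) gives
$$w_m(x)=Q\prod_i\frac{[a_i+x]}{[b_i+x]}\cdot\frac{g(x+1)}{g(x)}.\tag{7}$$
Since $g(0)=1$, it follows that
$$\tilde T(mx+j)=T(x)\,g(x)\,w_j(x)\qquad(x\in\mathbb Z,\ 0\le j<m).\tag{8}$$
This identity survives any specialization of $a,b$ at which no denominator vanishes.

Define the operator
$$Df(x)=Qf(x+1)\prod_i[a_i+x]-f(x)\prod_i[b_i+x-1].$$
It maps $\mathcal R_w$ to $\mathcal R_{w+4}$. Since $T(x+1)\prod[b_i+x]=QT(x)\prod[a_i+x]$, telescoping gives, for any $f$,
$$\sum_{x=x_0}^{x_1}T(x)\,Df(x)=0\quad\text{if some }b_i+x_0-1=0\text{ and some }a_i+x_1=0,\tag{9}$$
provided $T$ is finite on this range. Finally put
$$\lambda=\sum_i([b_i]-[a_i]),\qquad\beta=\frac{\lambda-2}{1-Q},\qquad\sigma(x)=[-x]\bigl([-x]+\beta\bigr).$$
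We have $[y]\equiv y+(Q-1)\binom y2\pmod{t^2}$. Therefore $\beta\in\mathcal R_2$ and $\sigma\in\mathcal R_3$, and their reductions modulo $t$ are
$$\beta_0=\sum_i\left(\binom{a_i}2-\binom{b_i}2\right),\qquad\sigma_0=x^2-\beta_0x.$$

**Proposition 5.** There are $U\in\mathcal R_0$ and $V\in t^3\mathcal R_0$, both independent of $x$, and $f\in t^4\mathcal R_0$, such that
$$H=U+V\sigma+Df.$$
In particular, $H(x)$ is independent of $x$ modulo $t^3$.

For a rational function of $x$, let $\operatorname{Res}$ denote the sum of its finite residues. Equivalently, it is the coefficient of $x^{-1}$ at infinity. Extend $\operatorname{Res}$ coefficientwise to $K(x)((t))$. It is $K((t))$-linear and invariant under $x\mapsto x+1$.

**Lemma 6.** Let $F(X)$ be an element of $\mathbb Q[q^{\pm1},X^{\pm1}]$ divided by a product of factors $1-q^cX$ with $c\in\mathbb Z$. Suppose that $F(X)\,dX/X$ has residue zero at $X=0$ and at $X=\infty$. Then
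$$\sum_{j=0}^{m-1}\operatorname{Res}F(q^je^{tx})=0.$$
If $F$ is instead built in the same way from $Q$, then $\operatorname{Res}F(Q^x)=0$.

*Proof.* Fix $J>1+\max|c|$, and let $t$ be a small nonzero complex number. The $m$ maps
$$x\mapsto X=q^je^{tx}=\zeta^je^{t(x+j/m)}$$
send the disc $|x|\le J$ biholomorphically onto disjoint regions. Each pole $X=q^{-c}$ lies inside one of them: take $j\equiv-c\pmod m$ and $x=-(c+j)/m$. Since $dX/X=t\,dx$, the residue theorem gives
$$\sum_j\oint_{|x|=J}F(q^je^{tx})\,dx=0.$$
After multiplication by a power of $t$, the integrand is holomorphic in $(t,x)$ near $\{0\}\times\{|x|=J\}$. Its Taylor coefficients in $t$ are rational functions of $x$ with all finite poles inside the circle. Termwise integration gives the first claim. The second claim is the first with $(m,t)$ replaced by $(1,mt)$. ∎

*Proof of Proposition 5.*

**Step 1: residue identities.** Specialize $a,b$ to integers satisfying the balancing condition, and put
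$$\Omega(X)=\frac X{\prod_i(Q^{a_i}X;Q)_{b_i-a_i}},\qquad\tilde\Omega(X)=\frac X{\prod_i(q^{\tilde a_i}X;q)_{\tilde b_i-\tilde a_i}}.$$
Both functions are $O(X)$ at $0$. By the balancing conditions, both are $O(1/X)$ at $\infty$. Moreover $\Omega=X+\lambda X^2+O(X^3)$ at $0$.

Let $R(x)=(1-Q)^2\Omega(Q^x)\in K(x)[[t]]$. Its reduction modulo $t$ is
$$R_0(x)=\prod_i\frac{\Gamma(a_i+x)}{\Gamma(b_i+x)}=x^{-2}+O(x^{-3})\qquad(x\to\infty),$$
and $R(x+1)/R(x)=Q\prod_i[a_i+x]/[b_i+x]$.

Call $F\in K[a,b,x][[t]]$ *residue-free* if $\operatorname{Res}(RF)=0$ for every such integer specialization. These series form a $K[a,b][[t]]$-module. We claim that it contains $1$, $\sigma$, every $Df$, and $H$.

- For $1$, apply Lemma 6 to $\Omega$.
- For $\sigma$, note that $(1-Q)^2\sigma=X^{-2}-\lambda X^{-1}+\lambda-1$ at $X=Q^x$. The product of this expression with $\Omega$ has constant term zero at $X=0$ and vanishes at $\infty$. So Lemma 6 applies.
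- For $Df$, the product $R\,Df$ is the forward difference of $Rf\prod_i[b_i+x-1]$.
- For $H$, note that $\tilde\Omega(q^je^{tx})=\tilde\Omega(e^{tx})w_j(x)$ for $0\le j\le m$. By the case $j=m$ and (7), the nonzero element $\tilde\Omega(e^{tx})/(R(x)g(x))$ of $K(x)((t))$ is $1$-periodic. It is therefore independent of $x$. Thus $RH$ is a $K((t))$-multiple of $\sum_{j=0}^{m-1}\tilde\Omega(q^je^{tx})$, and Lemma 6 applies.

**Step 2: division with a degree bound.** Let $D_0$ be the reduction of $D$ modulo $t$. Suppose that $P\in K[a,b,x]$ has degree at most $d$, and that $\operatorname{Res}(R_0P)=0$ for all integer specializations. We claim that
$$P=u+v\sigma_0+D_0f,\qquad \deg u\le d,\quad\deg v\le d-3,\quad\deg f\le d-4,\tag{10}$$
with $u,v\in K[a,b]$ and $f\in K[a,b,x]$.

The balancing condition gives
$$D_0x^e=(e+2)x^{e+3}+\text{terms of lower degree in }x.\tag{11}$$
So division gives $P=u+wx+v\sigma_0+D_0f$ with $u,v,w\in K[a,b]$. By Step 1 reduced modulo $t$, we have $\operatorname{Res}(R_0P)=w$. Thus $w$ vanishes on $\mathbb Z^7$, and so $w=0$.

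Suppose that $d'=\max(\deg u,\deg v+3,\deg f+4)$ exceeds $d$. Let $\bar u,\bar v,\bar f$ be the homogeneous parts of $u,v,f$ of degrees $d'$, $d'-3$, $d'-4$. They are not all zero. The part of degree $d'$ of the identity for $P$ reads
$$0=\bar u-\bar v\bar\beta x+\bar fE,$$
where
$$\bar\beta=\tfrac12\sum(a_i^2-b_i^2),\qquad E=\prod(x+a_i)-\prod(x+b_i),$$
and in these two expressions $b_4$ stands for $\sum a_i-b_1-b_2-b_3$.

Now $\bar\beta\ne0$, and $E$ has degree exactly $2$ in $x$, with leading coefficient $-\bar\beta$. Comparing degrees in $x$ forces $\bar f=0$, and then $\bar v=\bar u=0$. This contradiction proves (10).

**Step 3: iteration.** Let $F\in\mathcal R_0$ be residue-free, with $F=t^dP+O(t^{d+1})$. Then $P$ satisfies the hypotheses of Step 2. By the degree bounds in (10), the series $t^d(u+v\sigma+Df)$ lies in $\mathcal R_0$. It is residue-free by Step 1. Subtracting it from $F$ leaves a residue-free element of $\mathcal R_0$ that vanishes modulo $t^{d+1}$.

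Start with $F=H$ and repeat for $d=0,1,2,\dots$. The sums of the terms $t^du$, $t^dv$, $t^df$ converge $t$-adically. They lie in $\mathcal R_0$, $\mathcal R_{-3}$, $\mathcal R_{-4}$ respectively. ∎

## 4. Proof of Theorem 1

Let $B^0$ denote the summand for $\alpha=k^2$. It satisfies
$$\frac{B^0_q(\mathbf n;k-1)}{B^0_q(\mathbf n;k)}=q\,\frac{(1-q^{-k})^2(1-q^{s+1-k})(1-q^{s'+1-k})}{\prod_i(1-q^{n_i+1-k})}.\tag{12}$$
In Section 3 take
$$a=(0,0,s+1,s'+1),\qquad b_i=n_i+1,\qquad(r_i)=(r,\,r,\,m-1-r,\,m-1-r).$$
Put $\mu=\min n_i$. By (12), for $0\le k\le\mu$ and $l\ge-m\mu$,
$$B_Q^0(\mathbf n;k)=B^0_Q(\mathbf n;0)\,T(-k),\qquad B^0_q(m\mathbf n+r\mathbf 1;r-l)=B^0_q(m\mathbf n+r\mathbf 1;r)\,\tilde T(l).$$
No denominator vanishes in these ranges. By (3), the quotient of the two initial terms is
$$C=\frac{B^0_q(m\mathbf n+r\mathbf 1;r)}{B^0_Q(\mathbf n;0)}=q^{r^2}\frac{(qe^{ts};q)_r(qe^{ts'};q)_r}{(q)_r^2}\cdot\frac{G(s)G(s')}{\prod_iG(n_i)}\in\mathcal R_0.$$
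With $\alpha'=\alpha-k^2$, put
$$\chi_j=q^{\alpha'(m\mathbf n+r\mathbf 1,\;mk+r-j)-m^2\alpha'(\mathbf n,k)}.$$
The exponent is a constant plus $m$ times a linear form in $\mathbf n,k$. Hence $\chi_j\in\mathcal R_0$.

The indices $mk+r-j$ with $0\le k\le\mu$ and $0\le j<m$ cover the range of summation of $A_q(m\mathbf n+r\mathbf 1)$ exactly once. The negative ones contribute zero. So (8) gives
$$A_q(m\mathbf n+r\mathbf 1)=\sum_{k=0}^{\mu}B_Q(\mathbf n;k)F(\mathbf n,k),\qquad F=C\,g(-k)\sum_{j=0}^{m-1}\chi_jw_j(-k)\in\mathcal R_0.\tag{13}$$

(a) If $L=0$, then $\chi_j=\chi$ depends on neither $j$ nor $k$, and $F=C\chi H(-k)$. Insert Proposition 5. The term $Df$ contributes zero, by (9) with $x_0=-\mu$ and $x_1=0$.

The identity
$$[n_1+1]+[n_2+1]-[s+1]=1+Q(1-Q)[n_1][n_2]$$
and its analogue for $n_3,n_4$ show that $\beta=Q([n_1][n_2]+[n_3][n_4])$. Hence $\sum_kB_Q(\mathbf n;k)\sigma(-k)=A_Q^*(\mathbf n)$. Therefore
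$$A_q(m\mathbf n+r\mathbf 1)=C\chi U\cdot A_Q(\mathbf n)+C\chi V\cdot A^*_Q(\mathbf n).$$
Since $C\chi U\in\mathcal R_0$ and $C\chi V\in\mathcal R_{-3}$, this proves (a).

(b) Put $D^Lf=Q^{xL}D(Q^{-xL}f)$. By (9), $\sum_kB_Q(\mathbf n;k)\,D^Lf(-k)=0$ for every $f$. Also $D^L\equiv D_0\pmod t$. Applying (11) at each successive power of $t$ gives
$$F=U_0+U_1k+U_2k^2+D^Lf(-k)$$
with $U_i\in K[\mathbf n][[t]]$ and $f\in K[\mathbf n,x][[t]]$. Substituting this in (13) proves (b). ∎

## 5. Proof of Theorem 2

Congruences in this section are modulo $t^5$ unless stated otherwise. Write
$$A_q(m\mathbf n)=\sum_{k=0}^{\mu}B_Q(\mathbf n;k)\,\Pi_kW_k,$$
where
$$\Pi_k=\frac{B_q(m\mathbf n;mk)}{B_Q(\mathbf n;k)},\qquad W_k=\sum_{j=0}^{m-1}\frac{B_q(m\mathbf n;mk-j)}{B_q(m\mathbf n;mk)}.$$

**The factor $\Pi_k$.** By (3),
$$\Pi_k=\frac{G(s-k)G(s'-k)}{G(k)^2\prod_iG(n_i-k)}.$$
The linear term of (4) cancels, and the other terms give
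$$\log\Pi_k\equiv\delta(2k^2-\rho)+\eta(\nu-2\rho k)+\varepsilon(\kappa-6\nu k+6\rho k^2-2k^4).\tag{14}$$

**The factor $W_k$.** Put $y_i=\theta_i-k\tau$. By (12), the $j$th term of $W_k$, for $0<j<m$, equals
$$e^{-2jL\tau}\frac{\sinh^2k\tau}{\sinh^2y_j}\prod_{i=1}^j\frac{\sinh^2y_i\,\sinh(y_i+s\tau)\sinh(y_i+s'\tau)}{\prod_{l=1}^4\sinh(y_i+n_l\tau)}.$$
The identity $\sinh y\,\sinh(y+u+v)=\sinh(y+u)\sinh(y+v)-\sinh u\sinh v$ shows that the $i$th factor of the product is $1-\rho\tau^2z_i+O(t^3)$. Also
$$\frac1{\sinh^2y_j}=z_j+2k\tau c_jz_j+k^2\tau^2(3z_j^2+2z_j)+O(t^3).$$
Consequently
$$\begin{aligned}W_k\equiv1+k^2\tau^2\sum_j\Bigl(&z_j+2k\tau c_jz_j+k^2\tau^2\bigl(3z_j^2+2z_j+\tfrac13z_j\bigr)-\rho\tau^2z_j\sum_{i\le j}z_i\\&-2jL\tau z_j-4jLk\tau^2c_jz_j+2j^2L^2\tau^2z_j\Bigr).\end{aligned}$$

We need four sums besides those in (5). From (5) and the identity $\delta\tau^2=15\varepsilon-3\delta^2$ we get
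$$\tau^4\sum z_j\equiv6\delta^2-30\varepsilon,\qquad\tau^4\sum_{i\le j}z_iz_j=\frac{\tau^4}2\Bigl(\bigl(\textstyle\sum z_j\bigr)^2+\sum z_j^2\Bigr)\equiv12\varepsilon.$$
Next differentiate the two expansions
$$\sum c_j=\frac{\delta+\eta}\tau+O(t^3),\qquad\sum z_j=-\frac{2(\delta+\eta)}{\tau^2}+O(t^2)$$
with respect to $\tau$. Since $c_j'=-jz_j/m$, $z_j'=-2jc_jz_j/m$ and $\eta=O(\tau^3)$, this gives
$$\tau^2\sum jz_j\equiv-m(\delta+2\eta),\qquad\tau^3\sum jc_jz_j\equiv m\eta\pmod{t^4}.\tag{15}$$

Substituting these evaluations,
$$W_k\equiv1-2(\delta+\eta)k^2+2\delta^2k^4+\varepsilon(6k^2-12k^3+2k^4-12\rho k^2)+\Theta,$$
where
$$\Theta=mtL\bigl((\delta+2\eta)k^2-2\eta k^3\bigr)+L^2\omega k^2=O(t^3).$$

**Conclusion.** Taking the logarithm of $W_k$ removes the terms $1$ and $2\delta^2k^4$. Adding (14) and exponentiating gives
$$\Pi_kW_k\equiv1-\rho\delta+\tfrac12\rho^2\delta^2+\eta\bigl(\nu-2(k^2+\rho k)\bigr)+\varepsilon\bigl(\kappa-6P(k)\bigr)+\Theta,$$
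where $P(k)=2k^3+(\rho-1)k^2+\nu k$. Direct expansion shows that
$$k^2(s+1-k)(s'+1-k)-\prod_i(n_i-k)=e_1(k^2+\rho k)-e_4-P(k).$$
The left side is $(D_01)(-k)$, so by (9) its sum against $B_Q(\mathbf n;k)$ vanishes modulo $t$. Since $\varepsilon=O(t^4)$, we may replace $P(k)$ by $e_1(k^2+\rho k)-e_4$ when summing over $k$. This proves (2).

**Sharpness.** Let $m\ge3$ and $L=0$. At $t=0$, pairing $j$ with $m-j$ gives
$$\sum jc_jz_j=\mathrm i\sum_{0<j<m/2}(2j-m)\frac{\cos(\pi j/m)}{\sin^3(\pi j/m)}\ne0,$$
because every term of the last sum is negative. By (15), $\eta$ has order exactly $3$.

By (2), a polynomial $U$ as in the theorem would therefore force $A_1^*(\mathbf n)/A_1(\mathbf n)$ to be a polynomial in $\mathbf n$. But at $\mathbf n=(1,1,1,n)$ this quotient equals $n(n+2)/(3n+2)$. ∎

**Example.** For $m=2$, $\alpha=k^2$ and $\mathbf n=\mathbf 1$, both sides of (2) equal $Q\bigl(5+11\tau^2+\frac{143}{12}\tau^4\bigr)$ modulo $t^5$.

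**Corollary 7.** For every prime $p\ge7$ and all $\mathbf n$,
$$A_1(p\mathbf n)\equiv A_1(\mathbf n)+p\Bigl(\sum_{j=1}^{p-1}\frac1j\Bigr)\bigl(\nu A_1(\mathbf n)-2A_1^*(\mathbf n)\bigr)\pmod{p^5}.$$

*Proof.* Take $m=p$ and $L=0$ in (2), and truncate the series for $t$ after four terms. We have $(q^p-1)/(q^j-1)=[p]_q/[j]_q$. So the difference of the two sides is $f(q)/d(q)$ with $f,d\in\mathbb Z[q]$ and $p\nmid d(1)$.

By Gauss's lemma, $\Phi_p^5$ divides $f$ in $\mathbb Z[q]$. Hence $p^5\mid f(1)$. At $q=1$ we have $\delta=\varepsilon=0$ and $\eta=p\sum_{j<p}1/j$. ∎

## 6. Proof of Theorem 3

From $(q)_n/(q)_{n-l}=(-1)^lq^{nl-\binom l2}(q^{-n};q)_l$ with $l=3k$, we obtain
$$\frac{Y_q(n,k)}{Y_q(n,0)}=q^{3k}\,\frac{(q^{-n};q^3)_k(q^{1-n};q^3)_k(q^{2-n};q^3)_k(q^{3n+3};q^3)_k}{(q^3;q^3)_k^4}.$$
The right side vanishes for $k>n/3$.

Since $3\nmid m$, the root $\zeta^3$ is again primitive. We may therefore apply Sections 2 and 3 with $(q,\zeta,t,Q)$ replaced by $(q^3,\zeta^3,3t,Q^3)$. A hat marks the resulting objects. Take
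$$a=\Bigl(-\frac n3,\frac{1-n}3,\frac{2-n}3,n+1\Bigr),\qquad b=(1,1,1,1),$$
$$(r_i)=\bigl(0,\lfloor m/3\rfloor,\lfloor2m/3\rfloor,m-1\bigr).$$
The balancing condition holds, and $\sum r_i=2(m-1)$ because $3\nmid m$.

The numbers $3\tilde a_i$ are $-mn$, $1-mn$, $2-mn$, $3mn+3$ in some order, and every $\tilde b_i$ equals $1$. So the two terms compared in (8) are $Y_Q(n,x)/Y_Q(n,0)$ and $Y_q(mn,l)/Y_q(mn,0)$.

By (3) and $\prod_{i=0}^{m-1}(-\zeta^i)=-1$,
$$C(n):=\frac{Y_q(mn,0)}{Y_Q(n,0)}=e^{(m-1)nt/2}\,\frac{\hat G(n)}{G(n)}\in\mathcal R_0.$$
Hence (8) gives
$$Z_q(mn)=C(n)\sum_{k=0}^{\lfloor n/3\rfloor}Y_Q(n,k)\hat H(k).$$
Insert Proposition 5. Identity (9) applies with $x_0=0$ and $x_1=\lfloor n/3\rfloor$, because one of $a_1,a_2,a_3$ equals $-\lfloor n/3\rfloor$. We obtain an expansion to every order:
$$Z_q(mn)=U(n)Z_Q(n)+V(n)\sum_kY_Q(n,k)\hat\sigma(k),\qquad U\in\mathcal R_0,\quad V\in t^3\mathcal R_0.\tag{16}$$
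Moreover $U(n)\equiv C(n)\hat H(x)\pmod{t^3}$ for every $x$.

It remains to find $U$ modulo $t^3$. Take $n=3k$ and $x=k$, for an integer $k\geq0$. Then $a_1+x=0$ and $r_1=0$, so $\hat w_j(k)=0$ for $0<j<m$. Now use (8), (3) and (4), noting that $\hat\delta=9\delta$:
$$U(3k)\equiv\frac{Y_q(3mk,mk)}{Y_Q(3k,k)}=\frac{\hat G(4k)}{\hat G(k)^4}\equiv1-\frac{9\delta}2(16-4)k^2=1-6\delta(3k)^2\pmod{t^3}.$$
Modulo $t^3$, the series $U$ is a polynomial in $n$. Therefore $U(n)\equiv1-6\delta n^2\pmod{t^3}$ for all $n$.

Finally, $6\delta\equiv\frac{m^2-1}4(q^m-1)^2\pmod{t^3}$ and $Z_Q(n)\equiv Z(n)\pmod t$. So (16) reduces modulo $t^3$ to Theorem 3. ∎
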